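\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\title{Optical Fiber Communications: Stable Pulse Trains Carrying Arbitrary Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the nonlinear Schr\"odinger equation with fourth-order dispersion and cubic--quintic nonlinearity has an orbitally stable stationary pulse train for every finite word. All these trains have the same propagation constant. The result covers pure quartic dispersion, and every anomalous quadratic dispersion for which the tails at this propagation constant oscillate. The word can be read from the intensity at every distance, under launch perturbations whose admissible size does not depend on the length of the word. The number of stable stationary signals therefore grows exponentially with their duration, at bounded peak power.
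\end{abstract}

To lowest order, the envelope $q(\xi,\tau)$ of light in a lossless Kerr fiber obeys
\[
iq_\xi+\tfrac12 q_{\tau\tau}+|q|^2q=0, \tag{1}
\]
where $\xi$ is distance and $\tau$ is retarded time. Leki\'c, Galami\'c and Rajili\'c \cite{LGR} proposed to generate many stable stationary profiles with one propagation constant, and to carry information in their shapes. They used a group of power series $H_cy=cy+c_3y^3+\dots$ acting on $y_0=\sech q_0\tau$.

Within (1) this cannot succeed. A real localized profile in $q=q_0e^{iq_0^2\xi/2}y(\tau)$ satisfies $y'^2=q_0^2y^2(1-y^2)$, so it is a shift of $\pm y_0$. For $c>0$, the recursion in \cite{LGR} gives the Taylor coefficients of $2cy/(1+c^2+(1-c^2)\sqrt{1-y^2})$. At $y=y_0$ this function equals $\sech(q_0|\tau|-\ln c)$, which has a corner unless $c=1$. The threshold near $c=2.41$ reported there coincides with $1+\sqrt2$, where a pole enters the unit disc.

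Our aim is to show that the proposal does succeed when the next dispersive and nonlinear terms are kept. We consider
\[
iq_\xi+bq_{\tau\tau}-q_{\tau\tau\tau\tau}+4|q|^2q-3|q|^4q=0,\qquad b\ge0. \tag{2}
\]
Rescaling brings to this form any equation with anomalous quartic dispersion, anomalous or zero quadratic dispersion, and focusing cubic and defocusing quintic terms. Put $W(\rho)=\rho(1-\rho)^2$. Stationary solutions $q=e^{i\xi}u(\tau)$ satisfy
\[
u''''-bu''+W'(|u|^2)u=0. \tag{3}
\]
They are the critical points of the action
\[
S[u]=\int_\R\big(|u''|^2+b|u'|^2+W(|u|^2)\big)\,d\tau .
\]
Equation (2) is locally well posed in the algebra $H^2(\R)$. It conserves $S$ and $\int|q|^2$, so all solutions are global.

Quartic dispersion gives solitons oscillating tails \cite{ABK} and has been realized experimentally \cite{BR}. Such tails bind solitons together \cite{BA}. For the Kerr nonlinearity, however, Parker and Aceves \cite{PA} proved that the well-separated multi-pulses are all unstable, under spectral hypotheses on the single pulse. Simulations point the same way \cite{Ban}. Flat-top solitons with cubic--quintic nonlinearity and pure high-order dispersion are studied in \cite{He}. Kusdiantara and Susanto \cite{KS} relate the stability of localized states of the conservative Swift--Hohenberg equation to their stability in the dissipative one. The closest rigorous constructions are the real multi-transition local minimizers of Kalies, Kwapisz and VanderVorst \cite{KV,KKV}. These do not settle stability for (2), where every pulse also has a phase. We know of no earlier proof that stationary bound states of separated pulses can be orbitally stable in a scalar, conservative, translation-invariant Schr\"odinger equation. Our result is the following.

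\medskip
{\it Let $0\le b<2$ and $P=4\pi/\sqrt{2-b}$. There is $\ell>0$ such that, for every $n\ge1$ and every word $w=(w_1,\dots,w_{n-1})$ of nonnegative integers, equation (3) has a real solution $u_w\in H^2(\R)$ with these properties.

(I) We have $|u_w|^2<1.2$, and $|u_w|$ rises through $1/2$ at exactly $n$ points $T_1<\dots<T_n$, where
\[
|T_{j+1}-T_j-\ell-w_jP|<1. \tag{4}
\]

(II) The solution $e^{i\xi}u_w$ is orbitally stable under complex perturbations: $\sup_\xi\inf_{\theta,T}\|q(\xi)-e^{i\theta}u_w(\cdot-T)\|_{H^2}\to0$ as $\|q(0)-u_w\|_{H^2}\to0$.

(III) For each $N$ there is $\varepsilon_N>0$, independent of $n$, such that the following holds for all words with letters $w_j<N$. If $\|q(0)-u_w\|_{H^2}<\varepsilon_N$, then at every distance $\xi$ the function $|q(\xi,\cdot)|$ rises through $1/2$ at exactly $n$ points, and they satisfy (4).}
\medskip

We first construct a front from $0$ to $1$. We then join two fronts into a flat-top pulse and show that it minimizes $S$ locally among complex functions. Finally we join such pulses into trains. Below, $c$ and $K$ are positive constants independent of $n$ and of the lengths being glued.

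\bigskip

We begin with some facts about (3). For real $u$ it reads $u''''-bu''+f(u)=0$, with $f(u)=u(1-u^2)(1-3u^2)$. A real solution tending to $z=0$ or $z=1$ satisfies
\[
u''^2-2u'u'''+bu'^2=W(u^2). \tag{5}
\]
The linearization at $z$ has exponents $\pm\lambda,\pm\bar\lambda$, where
\[
\lambda=a+i\nu,\qquad a=\tfrac12\sqrt{2+2z+b},\qquad \nu=\tfrac12\sqrt{2+2z-b}>0 .
\]
The stable exponents share one real part, so they are nonresonant. Poincar\'e's theorem \cite{Ar} says that an analytic vector field whose eigenvalues are nonresonant and lie in an open half-plane bounded by a line through $0$ is analytically linearizable. Applied on the stable manifold, it gives
\[
u-z=\Rea(\alpha e^{-\lambda\tau})+O(e^{-2a\tau}),\qquad \tau\to\infty, \tag{6}
\]
together with the differentiated expansions. The coefficient $\alpha$ depends smoothly on the point of the stable manifold, and it vanishes only if $u\equiv z$. In particular, real tails oscillate about $z$. For complex solutions tending to $0$, we identify $\C$ with $\R^2$ and read (6) componentwise, with $\alpha\in\C^2$.

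At a real solution, the second variation of $S$ in the real and imaginary directions is given by the operators $L_\pm=\partial^4-b\partial^2+V_\pm$, where
\[
V_+=1-12u^2+15u^4,\qquad V_-=(1-u^2)(1-3u^2).
\]
For a potential $V$ and an interval $J$, write $Q_J[\psi]=\int_J(\psi''^2+b\psi'^2+V\psi^2)$. Let $\psi_1,\psi_2$ be independent real solutions of $\psi''''-b\psi''+V\psi=0$ that decay exponentially at $-\infty$. Set
\[
M_0=\psi_1\psi_2'-\psi_2\psi_1',\qquad M_1=\psi_1'\psi_2''-\psi_2'\psi_1''.
\]
The quantity $\psi_1(b\psi_2'-\psi_2''')-\psi_2(b\psi_1'-\psi_1''')+M_1$ is constant, hence zero. Where $M_0\neq0$, there are therefore functions $A,B,C$ such that every $\psi$ in the span satisfies
\[
\psi''=B\psi+C\psi',\qquad b\psi'-\psi'''=A\psi+B\psi'.
\]
Differentiation and integration by parts give
\[
\begin{gathered}
M_1=-BM_0,\quad M_1'=AM_0,\quad M_0''=bM_0+2M_1,\quad A'=V-B^2,\\
Q_{(-\infty,\tau)}[\psi]=A\psi^2+2B\psi\psi'+C\psi'^2 .
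\end{gathered}\tag{7}
\]
Suppose that $V\ge0$ on $(-\infty,\tau_0]$. Then $Q$ is positive definite there, so $M_0\ne0$, $A>0$ and $C>0$ on that half-line. Integrating $M_1'=AM_0$ from $-\infty$ gives $B<0$ as well.

\bigskip

We now construct the front. Call a real solution $k$ of (3) {\it admissible} if $k(-\infty)=0$, $k(\infty)=1$, $k(0)=1/2$, $L_+\ge0$, and there are $\tau_-<0<\tau_+$ such that:
\begin{itemize}
\item $k$ is nondecreasing on $[\tau_-,\tau_+]$, with $k(\tau_-)=0$ and $k(\tau_+)=1$;
\item $|k|\le0.2$ for $\tau\le\tau_-$, and $|k-1|\le0.1$ for $\tau\ge\tau_+$.
\end{itemize}
{\it An admissible front exists for every $0\le b<2$. Every admissible front has $\ker L_+=\R k'$ and satisfies}
\[
\begin{gathered}
k'>0\ \text{ on }[\tau_-,\tau_+],\qquad k''(\tau_+)<0,\\
\sup_{\tau\le\tau_-}|k|<0.18,\qquad \sup_{\tau\ge\tau_+}|k-1|<0.08,
\end{gathered}\tag{8}
\]
\[
\frac{10}{0.92^{8}}\int_{\tau_+}^\infty\Big(\frac1{2k'(\tau_+)}+1.08^6(\tau-\tau_+)\Big)k'^2\,d\tau<0.94. \tag{9}
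\]

We prove the estimates first, for both tails at once. Put $y(x)=k(\tau_++x)-1$ for the right tail and $y(x)=-k(\tau_--x)$ for the left tail. For $x\ge0$ we have $y''''-by''+vy=0$ with $v=f(k)/(k-z)$. Admissibility gives $v\ge\gamma^4$, where $\gamma=1.25$ on the right and $\gamma=0.95$ on the left. Let $\zeta=y'(0)\ge0$ and $p=-y''(0)$. Multiplying the equation by $y$ gives
\[
E(x):=\int_x^\infty(y''^2+by'^2+vy^2)=yy'''-y'y''-byy'.
\]
Since $y(0)=0$, we get $E(0)=p\zeta$ and $\int_0^\infty E\,dx=\zeta^2$. The first identity shows that $p,\zeta>0$. Also $k'$ has no zero inside $(\tau_-,\tau_+)$: at such a zero, (5) gives $k''\ne0$, contrary to monotonicity.

Expanding $\int_0^\infty(y''+\sqrt2\gamma y'+\gamma^2y)^2\ge0$ gives $E(0)\ge\sqrt2\gamma\zeta^2$. Hence $\sigma:=p/\zeta\ge\sqrt2\gamma$. By (5), $y'''(0)\ge\sigma p/2$.

Now follow the solution back into the monotone part. Let $Y(r)=-y(-r)$ for $0\le r\le\Delta=\tau_+-\tau_-$. Then $0\le Y\le1$ and $Y''(0)=p>0$. The other tail gives $Y''(\Delta)<0$. We have $|f|\le0.28$ on $[0,1]$, the extrema being at $u^2=(6\pm\sqrt{21})/15$. Up to the first zero of $Y''$ we thus have $Y''''\ge-0.28$, and so
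\[
\begin{aligned}
Y''(r)&\ge p(1+\sigma r/2)-0.14r^2,\\
Y(r)&\ge p\Big(\frac r\sigma+\frac{r^2}2+\frac{\sigma r^3}{12}\Big)-\frac{0.14}{12}r^4\ge1.077pr^2-\frac{0.14}{12}r^4 .
\end{aligned}
\]
Suppose that $p\ge0.24$ on the right, where $\sigma/2>0.88$, or that $p\ge0.3$ on the left, where $\sigma/2>0.67$. The first lower bound is then positive on $[0,9/4]$, because $0.7152>0.70875$ at the endpoint. The second gives $Y(9/4)>1.308-0.300>1$, a contradiction. Hence $p<0.24$ on the right and $p<0.3$ on the left.

The Green function of $\partial^4+\gamma^4$ on $\R$ is
\[
g(x)=\frac{e^{-s}(\cos s+\sin s)}{2\sqrt2\gamma^3},\qquad s=\gamma|x|/\sqrt2 .
\]
Odd reflection and the Cauchy--Schwarz inequality give
\[
y(x)^2\le(g(0)-g(2x))E(0)\le(1+e^{-\pi})\frac{p^2}{4\gamma^4}.
\]
So $|y|\le0.52p/\gamma^2$, which completes (8). On the right tail we also have
\[
\frac1{2\zeta}\int_0^\infty y'^2=-\frac1{2\zeta}\int_0^\infty yy''\le\frac{E(0)}{4\gamma^2\zeta}<0.0384,
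\]
\[
\int_0^\infty xy'^2=-\int_0^\infty xyy''\le\frac1{2\gamma^2}\int_0^\infty E\,dx\le\frac{p^2}{4\gamma^4}<0.0059 .
\]
Since $0.92^{-8}<1.95$ and $1.08^6<1.59$, this proves (9).

Next suppose that $\ker L_+$ contains two independent functions, and use them in (7). If $M_0(\tau)=0$, some nonzero $\psi\in\ker L_+$ has a double zero at $\tau$. Its restriction to $(-\infty,\tau)$, extended by zero, annuls the nonnegative form of $L_+$. It therefore solves the differential equation, which is impossible. So we may assume $M_0>0$ everywhere.

The potential $V_+$ is negative exactly when $k^2$ lies between $0.094\ldots$ and $0.705\ldots$, and this happens on a single interval of $\tau$. To the left of that interval $A>0$. To the right of it $A<0$, because $Q_{(\tau,\infty)}=-Q_{(-\infty,\tau)}$ on the kernel. Inside it $A'<0$. Thus $M_1$ first increases and then decreases. It vanishes at $\pm\infty$, so $M_1>0$. Then $M_0''>0$, which is impossible for a positive function that vanishes at $\pm\infty$. Hence $\ker L_+=\R k'$.

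For existence we start at $b=1.9$. We minimize $S$ among real $H^2_{\rm loc}$ functions with $k\in H^2(\R_-)$ and $k-1\in H^2(\R_+)$. The trial function $(1+e^{-2\tau/\sqrt b})^{-1/2}$ has action
\[
\sqrt b\,\Big(\frac12+\frac1{8b^2}\Big)<0.535\sqrt b .
\]
Let $\Gamma(\rho)=\int_0^\rho|1-s|\,ds$, so that $\Gamma(1)=1/2$. The Modica--Mortola inequality \cite{MM}, $bk'^2+W(k^2)\ge\sqrt b\,|\Gamma(k^2)'|$, shows that $\Gamma(k^2)$ has total variation below $0.535$ along a minimizing sequence. Normalize the sequence by $k(0)=1/2$. Then $k^2<1/3$ on $\R_-$ and $k>1/\sqrt5$ on $\R_+$. So $W(k^2)$ controls $k^2$ on $\R_-$ and $(k-1)^2$ on $\R_+$. A weak limit is a minimizer, and it has $L_+\ge0$.

By (6), this minimizer has a last zero $\tau_-$, and a first point $\tau_+>\tau_-$ where $k=1$. The variation bound gives $2\Gamma(k^2)\le0.035$ before $\tau_-$, and $(1-k^2)^2\le0.035$ after $\tau_+$. These imply the required tail bounds.

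For monotonicity we use the clipping idea of \cite{KKV}. If $k$ is not increasing on $[\tau_-,\tau_+]$, take the largest $h>0$ for which $k(\tau+h)\le k(\tau)$ at some pair of points in this interval. Both points are interior. By maximality, $k(\cdot+h)-k$ has a local minimum equal to $0$ at $\tau$, so $k$ and $k'$ agree at the two points. Deleting $[\tau,\tau+h]$ lowers $S$, a contradiction. Thus $k$ is admissible.

The set of $b\in[0,2)$ that have an admissible front is open. Indeed, since $\ker L_+=\R k'$, the implicit function theorem solves
\[
\tilde k''''-\tilde b\tilde k''+f(\tilde k)=sk',\qquad \tilde k(0)=1/2,
\]
for $\tilde k\in k+H^4$ and $s\in\R$ when $\tilde b$ is near $b$. Multiplying by $\tilde k'$ and integrating gives $s=0$. The strict inequalities (8) persist. The simple lowest eigenvalue of $L_+$ stays at $0$, with eigenfunction $\tilde k'$.

This set is also closed in $[0,2)$. Admissible fronts are uniformly bounded, so a subsequence converges locally with all derivatives. If $\tau_+\to\infty$, the limit is monotone on $\R_+$, and by (5) it tends to $1$. This contradicts (6). Likewise $\tau_-$ stays bounded. The bounds on $E(0)$ control the tails, so the limit is admissible. Hence admissible fronts exist for all $b\in[0,2)$.

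\bigskip

We next join solutions $\Phi_1,\dots,\Phi_n$ through long intervals on which the field is near $z$. The tail interaction that appears is the classical one of \cite{GO,BA}, and related gluing is used in \cite{San}. Here we need a lower bound for $S$ that is uniform in $n$. We treat two cases together.
\begin{itemize}
\item[(R)] Functions are real and all phases below are zero. We take $n=2$, $\Phi_1=k$, $\Phi_2(\tau)=k(-\tau)$ and $z=1$.
\item[(C)] Functions are complex, $n$ is arbitrary, $z=0$, and all $\Phi_j=U$. Here $U$ is a real localized solution with $U(0)=1/2$ and $U'(0)>0$. We require that $|U|=1/2$ at only one other point, and that $U'\ne0$ there. We also require $L_\pm\ge0$, $\ker L_+=\R U'$ and $\ker L_-=\R U$.
\end{itemize}
Such a $U$ will be obtained from case (R).

In both cases, no nonzero element of the kernel of $S''(\Phi_j)$ vanishes at $0$. The essential spectrum is positive, so $S''(\Phi_j)$ is coercive on $\{h\in H^2:h(0)=0\}$. For $\zeta$ near $\zeta_j^0=\Phi_j'(0)$, the implicit function theorem gives nondegenerate local minimizers $y_j^\pm(\cdot\,;\zeta)$ on $\R_\pm$ with data $y(0)=1/2$, $y'(0)=\zeta$. They depend smoothly on $\zeta$. Let $e_j^\pm(\zeta)$ be their actions, and let $\alpha_j^\pm(\zeta)$ be their tail coefficients as in (6). By the same coercivity, $e_j=e_j^-+e_j^+$ has a nondegenerate minimum at $\zeta_j^0$.

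Consider a cell $[0,L]$ between $\Phi_j$ and $\Phi_{j+1}$, with data
\[
y(0)=\tfrac12,\quad y'(0)=\zeta,\quad y(L)=\tfrac12e^{i\phi},\quad y'(L)=e^{i\phi}\zeta'.
\]
Put $Y_1=y_j^+(\tau;\zeta)-z$ and $Y_2=e^{i\phi}(y_{j+1}^-(\tau-L;\zeta')-z)$. Let $\chi$ be smooth, equal to $0$ for $\tau\le1$ and to $1$ for $\tau\ge2$. The function
\[
Y=z+\chi(L-\tau)Y_1+\chi(\tau)Y_2
\]
has the prescribed data. Its residual in (3) is $O(|Y_1||Y_2|)$ plus cutoff terms, hence $O(e^{-aL})$ pointwise.

The form $S''(Y)$ is coercive on $H_0^2(0,L)$, uniformly for large $L$. To see this, use a partition $\chi_1^2+\chi_2^2=1$ supported in $[0,2L/3]$ and $[L/3,L]$. The localization error is $O(1/L)$, and each piece is a small perturbation of a half-line form. So $S$ is uniformly convex on a ball of fixed radius about $Y$ in $Y+H_0^2$. It has a unique minimizer there, at distance $O(\sqrt Le^{-aL})$ from $Y$. The minimal action is $\mathcal E=S[Y]+O(Le^{-2aL})$.

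To compute $S[Y]$, put $\beta(g,h)=g''\cdot h'+(bg'-g''')\cdot h$, evaluated at $L/2$. On $[0,L/2]$ we expand about the exact solution $z+Y_1$. The linear term is $2\beta(Y_1,Y_2)$. The remaining terms equal the action of $z+Y_2$ on $(-\infty,L/2]$, with error
\[
O\Big(\int_0^{L/2}|Y_1||Y_2|^2+e^{-2aL}\Big)=O(e^{-3aL/2}).
\]
The other half is treated in the same way. Adding the two halves gives
\[
\mathcal E=e_j^+(\zeta)+e_{j+1}^-(\zeta')+2\beta(Y_1,Y_2)-2\beta(Y_2,Y_1)+O(e^{-3aL/2}).
\]
On the pair $e^{-\lambda\tau},e^{\mu\tau}$, the antisymmetrized form has the coefficient $(\lambda+\mu)(\lambda^2+\mu^2-b)$. This vanishes for $\mu=\bar\lambda$, and it equals $\Lambda=2\lambda(2\lambda^2-b)\neq0$ for $\mu=\lambda$. By (6),
\[
\mathcal E=e_j^++e_{j+1}^-+\Rea\big(\Lambda e^{-\lambda L}\,\alpha_j^+(\zeta)\cdot R_\phi\alpha_{j+1}^-(\zeta')\big)+O(e^{-3aL/2}). \tag{10}
\]
Here $R_\phi$ is the rotation of $\R^2$, and the dot product is bilinear.

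At $(\zeta,\zeta')=(\zeta_j^0,\zeta_{j+1}^0)$, the interaction term equals $\cos\phi\,\Rea(\kappa e^{-\lambda L})$ with $\kappa\ne0$. As a function of $(L,\phi)$, it has nondegenerate negative local minima at $\phi=0$ and at a sequence of lengths spaced by $2\pi/\nu$. Let $\ell_j$ be one of these lengths. Write $L=\ell_j+t$ and $\epsilon_j=e^{-a\ell_j}$. Then
\[
\mathcal E=e_j^+(\zeta)+e_{j+1}^-(\zeta')+\epsilon_jI_j(\zeta,\zeta',t,\phi).
\]
By (10), $I_j$ converges uniformly as $\ell_j\to\infty$ to a smooth function $I$. The Hessian of $I$ in $(t,\phi)$ is positive definite near $(\zeta_j^0,\zeta_{j+1}^0,0,0)$.

The convergence also holds in $C^2$. Pull $[0,L]$ back to $[0,\ell_j]$ by a diffeomorphism that stretches only a unit interval at the middle. Then $S[Y+h]$ is a polynomial in $h$, smooth in the parameters, with every derivative bounded uniformly in $\ell_j$. By uniform coercivity and the implicit function theorem, $\mathcal E$ is bounded in $C^8$. So the error in (10) is $O(1)$ in $C^8$ and $O(\epsilon_j^{3/2})$ in $C^0$. The interpolation inequality $\|\cdot\|_{C^2}\le K\|\cdot\|_{C^0}^{3/4}\|\cdot\|_{C^8}^{1/4}$ makes it $O(\epsilon_j^{9/8})$ in $C^2$, as required.

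Now place the cells in a row and attach the two outer half-lines. The total action is
\[
\Sigma=\sum_{j=1}^ne_j(\zeta_j)+\sum_{j=1}^{n-1}\epsilon_jI_j(\zeta_j,\zeta_{j+1},t_j,\phi_j).
\]
Fix a small $\delta<1$, and consider the box $|\zeta_j-\zeta_j^0|,|t_j|,|\phi_j|\le\delta$. On it, the Hessian of the $j$th interaction is at least
\[
\epsilon_j\big[c(dt_j^2+d\phi_j^2)-K(|d\zeta_j|^2+|d\zeta_{j+1}|^2)\big].
\]
Each $\zeta_j$ enters at most two interactions. So if all $\ell_j$ exceed a threshold independent of $n$, then
\[
\Sigma''\ge c\sum|d\zeta_j|^2+c\sum\epsilon_j(dt_j^2+d\phi_j^2). \tag{11}
\]
Thus $\Sigma$ has a unique minimizer $(\zeta^*,t^*,\phi^*)$ in the box. Varying $\zeta_j$ alone gives $\zeta_j^*-\zeta_j^0=O(\max_i\epsilon_i)$. Varying $(t_j,\phi_j)$ alone then gives $(t_j^*,\phi_j^*)\to0$, uniformly in $j$ and $n$, as $\min_i\ell_i\to\infty$. We raise the threshold so that the minimizer lies in the box of size $\delta/2$.

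Complex conjugation preserves $\Sigma$. By uniqueness, $\zeta^*$ is real and $\phi^*=0$. Let $u\in H^2(\R)$ be the real function assembled from the corresponding cell and half-line minimizers.

Let $\mathcal O$ be the set of $q\in H^2$ for which there are points $T_1<\dots<T_n$ and phases $\theta_j$ such that:
\begin{itemize}
\item $q(T_j)=e^{i\theta_j}/2$ and $q'(T_j)=e^{i\theta_j}\zeta_j$;
\item the parameters $\zeta_j$, $t_j=T_{j+1}-T_j-\ell_j$ and $\phi_j=\theta_{j+1}-\theta_j$ lie in the open box;
\item on the $n+1$ intervals cut out by the $T_j$, $q$ differs from the shifted and rotated minimizers by functions $h_0,\dots,h_n$ with $\|h_j\|_{H^2}<\delta$.
\end{itemize}
For small $\delta$ and large $\ell_j$, such a $q$ is locally $C^1$-close to a shifted and rotated $\Phi_j$. So in case (R) the $T_j$ are the two points where $q=1/2$. In case (C) they are exactly the points where $|q|$ rises through $1/2$. These crossings are transversal. Hence $\mathcal O$ is open, and the parameters and the norms $\|h_j\|_{H^2}$ are continuous functions of $q$.

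Convexity on each interval, together with (11), gives for $q\in\mathcal O$
\[
\begin{gathered}
S[q]\ge S[u]+cD(q),\\
D(q)=\sum|\zeta_j-\zeta_j^*|^2+\sum\epsilon_j\big(|t_j-t_j^*|^2+\phi_j^2\big)+\sum\|h_j\|_{H^2}^2 .
\end{gathered}\tag{12}
\]
In particular, $u$ is a local minimizer of $S$, and it solves (3).

\bigskip

Let $U$ be the solution from case (R), with $T_1=0$. It is a flat-top pulse. {\it If $\ell_1$ is large enough, $U$ meets the requirements of case (C).}

By uniqueness of the minimizer, $U$ is even about its midpoint $X$. The construction gives $\|U-k\|_{H^2(-\infty,X)}=O(e^{-a\ell_1/2})$. By (3), $U\to k$ in $C^3$ on bounded intervals. The weight in (9) is only $O(\ell_1)$ on $(\tau_+,X)$. So $U$ inherits (8) and (9) on $(-\infty,X]$, with its own points $\tau_\pm$ and with the integral ending at $X$. This gives the requirement on the level $1/2$.

Local minimality gives $L_+\ge0$. Let $\psi\in\ker L_+$, and subtract a multiple of $U'$ so that $\psi(0)=0$. Then $S[U+s\psi]-S[U]=O(s^3)$, so $D(U+s\psi)=O(s^3)$. The term with $\zeta_1$ forces $\psi'(0)=0$. The term with $h_0$ then forces $\psi=0$ on $\R_-$, and hence everywhere. So $\ker L_+=\R U'$.

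It remains to treat $L_-$, which governs perturbations of the phase. Take $V=V_-$ and a real $\psi\in H^2$. Where $U>0$, write $\psi=\eta U$ and $m=U^2\eta'$. Using $L_-U=0$, we find
\[
\psi''^2+b\psi'^2+V\psi^2=G+\mathcal B',
\]
\[
G=\frac{m'^2+(b-2U''/U)m^2}{U^2},\qquad
\mathcal B=\eta^2(U'U''-UU'''+bUU')+2\eta\eta'UU''.
\]
We show that $Q_{(-\infty,X)}[\psi]\ge\mathcal B(X)$, by dividing the half-line into three parts.

Let $\tau_0\in(\tau_-,\tau_+)$ be the point where $U^2=1/3$. Then $V\ge0$ on $(-\infty,\tau_0]$. Apply (7) to the two-dimensional space of solutions that decay at $-\infty$. It contains $U$, so $U''=BU+CU'$. Since $B<0$ and $C>0$, we get $C>\max(0,U''/U')$ at $\tau_0$.

Put $\tilde\psi=\psi-\eta(\tau_0)U$, which vanishes at $\tau_0$. Integration by parts gives $Q_{(-\infty,\tau_0)}[\psi]=\mathcal B(\tau_0)+Q_{(-\infty,\tau_0)}[\tilde\psi]$. The last term is at least its value on the decaying solution with the same data at $\tau_0$. Therefore
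\[
Q_{(-\infty,\tau_0)}[\psi]\ge\big(\mathcal B+Cm^2/U^2\big)(\tau_0). \tag{13}
\]

On $(\tau_0,\tau_+)$ we have $(U'')''-bU''=-f(U)>0$. So $U''$ has no positive interior maximum there. Since $U''(\tau_+)<0$, the set where $U''>0$ in $[\tau_0,\tau_+]$ is an initial interval $[\tau_0,\tau_1)$, possibly empty. Outside it, $G\ge0$.

If this interval is not empty, put $\Theta=bU'-U'''$. Then $\Theta(\tau_1)\ge0$ and $\Theta'=f(U)\le0$, so $\Theta\ge0$ on $[\tau_0,\tau_1]$. We use the Picone identity
\[
G=\frac{(m'-U''m/U')^2}{U^2}+\frac{\Theta m^2}{U'U^2}+\Big(\frac{U''m^2}{U'U^2}\Big)' .
\]
It gives $\int_{\tau_0}^{\tau_1}G\ge-(U''m^2/(U'U^2))(\tau_0)$. In either case, (13) yields $Q_{(-\infty,\tau_+)}[\psi]\ge\mathcal B(\tau_+)$.

On the plateau $[\tau_+,X]$, put $\mu=U^2m$. Dropping the nonnegative term with $b$, we obtain
\[
G\ge U^{-6}\mu'^2-10U'^2U^{-8}\mu^2-(2U'U^{-7}\mu^2)'.
\]
Let $Z=2U'(\tau_+)\mu(\tau_+)^2+\int_{\tau_+}^XU^{-6}\mu'^2$. Since $U<1.08$, the Cauchy--Schwarz inequality gives
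\[
\mu(\tau)^2\le Z\Big(\frac1{2U'(\tau_+)}+1.08^6(\tau-\tau_+)\Big).
\]
We also have $U(\tau_+)=1$, $U'(X)=0$ and $U>0.92$. So (9) gives $\int_{\tau_+}^XG\ge0.06Z$, and thus
\[
Q_{(-\infty,X)}[\psi]\ge\mathcal B(X)+0.06Z.
\]
By reflection, $Q_{(X,\infty)}[\psi]\ge-\mathcal B(X)$. Hence $L_-\ge0$. If $L_-\psi=0$, then $Z=0$. So $\psi$ is a multiple of $U$ on the plateau, and therefore everywhere. This verifies case (C).

\bigskip

We can now prove (I)--(III). Fix one such pulse $U$. In case (C) the preferred lengths are spaced by $2\pi/\nu=P$. Let $\ell$ be a sufficiently large one, set $\ell_j=\ell+w_jP$, and let $u_w$ be the resulting solution. Every $q\in\mathcal O$ has exactly $n$ rising points, and they satisfy (4). Near each pulse, $u_w$ is uniformly close to a shift of $U$, and $\sup U^2<1.08^2<1.2$. This proves (I).

Let $\|q(0)-u_w\|_{H^2}=\varepsilon$. The conditions that define $\mathcal O$ concern one cell at a time, so $q(0)\in\mathcal O$ for all $\varepsilon$ below a bound independent of the word. Since $u_w$ is a critical point with $|u_w|^2<1.2$, we have $S[q(0)]-S[u_w]\le K\varepsilon^2$. Conservation of $S$ and (12) give
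\[
D(q(\xi))\le K\varepsilon^2 \tag{14}
\]
for as long as $q(\xi)$ remains in $\mathcal O$.

On approach to the boundary of $\mathcal O$, either some $\|h_j\|_{H^2}$ tends to $\delta$ or some parameter reaches the edge of the box. This requires $D\ge\frac14\delta^2\min(1,\epsilon_1,\dots,\epsilon_{n-1})$ in the limit. If $K\varepsilon^2$ is smaller than this number, continuity in $\xi$ shows that $q(\xi)\in\mathcal O$ and that (14) holds for all $\xi$.

For letters $w_j<N$, every $\epsilon_j$ is at least $e^{-a(\ell+NP)}$. So the smallness condition does not involve $n$, and (III) follows. For a fixed word, $D(q)\to0$ implies $e^{-i\theta_1}q(\cdot+T_1)\to u_w$ in $H^2$, where $u_w$ is normalized to have its first rising point at $0$. So (14) proves (II).

The quintic term is essential to this argument. With a pure Kerr nonlinearity, every real soliton has $\langle L_+u,u\rangle<0$, so it is never a local minimizer of the action. Here the oscillations on the plateau fix the width of each pulse, and the oscillations in the gaps fix the distances and the relative phases.

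\bigskip

For communication, the word is recovered by locating the rising edges of the intensity and rounding in (4). No phase information is needed. With $N$ letters there are $N^{n-1}$ stable trains of $n$ pulses. The first and last rising edges of each train are at most $(n-1)(\ell+NP)$ apart. The transmission rate for long words is therefore at least
\[
\frac{\log_2N}{\ell+NP}
\]
bits per unit of $\tau$. Neither the rate nor the tolerance $\varepsilon_N$ deteriorates with the length of the fiber or of the word. Local limits of ever longer trains give a bounded stationary solution satisfying (4) for every bi-infinite sequence of $N$ letters. For $N\ge2$, this is an uncountable family with the spatial chaos of a full shift.

The constants $\ell$ and $\varepsilon_N$ are not explicit, so we give no rate in physical units. The tolerance bounds the total launch perturbation. Loss and distributed amplifier noise are not included. We make no claim for $b\ge2$, where the tails in the gaps cease to oscillate.

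In conclusion, stable stationary signals that carry information in their shape do not exist for the cubic equation (1) at a fixed propagation constant. For equation (2) they exist in exponential abundance throughout $0\le b<2$, and they remain readable at every distance.

\end{document}
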